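\documentclass[letterpaper,11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\overline{\mathbb{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\vp}{\mathrm{v}_P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ed}{\mathcal{E}_d}
\newcommand{\zero}{\mathbf{0}}

\title{A Short Proof of the Peterson--Zeitouni Theorem on the Annealed Rate Function of a Random Walk in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Peterson and Zeitouni described the annealed large deviation rate function of a ballistic random walk in random environment near its zeros. We give a shorter proof of their full result. We write the rate function as the maximum of a linear function over one compact convex set, and read off all of its properties from the maximizer and its Lagrange multipliers.
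\end{abstract}

\section{Introduction and Statement of Main Results}\label{intro}

The subject of this paper is the regularity of the annealed rate function of a nearest neighbor random walk in random environment (RWRE) on $\Z^d$. Write $\|\cdot\|$ for the Euclidean norm and $\Ed$ for the set of unit vectors in $\Z^d$. An \emph{environment} $\omega$ assigns to each site $x$ a probability vector $\omega(x,\cdot)$ on $\Ed$. Under the \emph{quenched} law $P_\omega$, the walk $X_n$ is the Markov chain that starts at $\zero$ and jumps from $x$ to $x+e$ with probability $\omega(x,e)$. The environment is drawn from a law $P$, and $\P=\int P_\omega\,P(d\omega)$ is the \emph{annealed} law, with expectation $\E$. Two assumptions are in force throughout.

\begin{asm}[Uniform ellipticity]\label{asmUE}
For some $\varepsilon>0$, $P$-almost surely $\omega(x,e)\geq\varepsilon$ for all $x\in\Z^d$ and $e\in\Ed$.
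\end{asm}

\begin{asm}[Independence]\label{asmIID}
The vectors $\omega(x,\cdot)$, $x\in\Z^d$, are i.i.d.
\end{asm}

The shape of the rate function depends on a dichotomy due to Zerner \cite{Zerner}.

\begin{defn}
Let $\mathcal K$ be the closed convex hull of the support of the drift $\sum_e\omega(\zero,e)e$. The law $P$ is \textbf{nestling} if $\zero\in\mathcal K$, and \textbf{non-nestling} otherwise. It is \textbf{non-nestling in direction $\ell$} if $z\cdot\ell>0$ for all $z\in\mathcal K$.
\end{defn}

The rate function is defined by the following large deviation principle (LDP).

\begin{thm}[Varadhan \cite{Varadhan}]\label{LDP}
Under $\P$, the sequence $X_n/n$ satisfies an LDP with speed $n$ and a convex, good rate function $H$. If $P$ is nestling, then $H(\zero)=0$.
\end{thm}

For $d=1$ the function $H$ was analyzed by Comets, Gantert and Zeitouni \cite{CGZ}. In higher dimensions its regularity was studied by Peterson \cite{PThesis}, Yilmaz \cite{Y1,Y2}, and Peterson and Zeitouni \cite{PZ}. Ram\'irez, Rolla, Sabot and Weng \cite{RRSW} have recently built on these results in their study of $H$ near the origin.

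Like the earlier proofs, ours uses regeneration times. Fix a unit vector $\ell$ that is a multiple of a vector in $\Z^d$. Call $n\geq1$ a \emph{regeneration time} if
\[
X_j\cdot\ell<X_n\cdot\ell\leq X_m\cdot\ell\qquad\text{whenever } j<n\leq m.
\]
List these times as $\tau_1<\tau_2<\cdots$, and put $\tau_0=0$. If $P$ is non-nestling, the directions in which it is non-nestling form a non-empty open set, and we take $\ell$ from that set. If $P$ is nestling, we assume Sznitman's condition \textbf{T} in direction $\ell$.

\begin{asm}[Condition \textbf{T}]\label{asmT}
$\P$-almost surely $X_n\cdot\ell\to\infty$, and for some $C_1>0$,
\[
\E\exp\Big\{C_1\max_{n\leq\tau_1}\|X_n\|\Big\}<\infty.
\]
\end{asm}

Under the hypotheses of either theorem below, $X_n/n$ converges almost surely to a deterministic velocity $\vp\neq\zero$; see \eqref{velocity}. The two theorems are the main results of \cite{PZ}.

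\begin{thm}\label{nonnest}
Under Assumptions \ref{asmUE} and \ref{asmIID}, if $P$ is non-nestling, then $\vp$ has a neighborhood on which $H$ is analytic and strictly convex.
\end{thm}

\begin{thm}\label{nest}
Under Assumptions \ref{asmUE}, \ref{asmIID} and \ref{asmT}, if $P$ is nestling and $d\geq2$, then there is an open set $\cA\subset\R^d$ for which the following hold.
\begin{enumerate}
\item $c\vp\in\cA$ for every $c\in(0,1]$.
\item $\cA$ is partitioned into an open set $\cA^+$, a $(d-1)$-dimensional set $\cA^0\subset\partial\cA^+$ with $\vp$ in its relative interior, and the set $\cA^-=\{cv:0<c<1,\ v\in\cA^0\}$.
\item On $\cA^+$, $H$ is analytic and strictly convex.
\item On $\cA^-$, $H$ is analytic and $1$-homogeneous: $H(cv)=cH(v)$ whenever $c>0$ and $v,cv\in\cA^-$.
\item On all of $\cA$, $H$ is continuously differentiable.
\end{enumerate}
\end{thm}

We prove strict convexity in the strong form that the Hessian is positive definite, and we show that $\cA^0$ is an analytic hypersurface without boundary.

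\medskip
\noindent\textbf{Remarks:} \textbf{1.} The proof in \cite{PZ} starts from the Cram\'er rate function of $(X_{\tau_1},\tau_1)$ and optimizes over the density of regenerations. It needs a second rate function for $\cA^-$ and a separate upper bound for each theorem. The shortest earlier argument known to us is that of Yilmaz \cite{Y1,Y2}. He derives an implicit equation for the Legendre transform of $H$, identifies the boundary of the region where this transform is positive, extends its gradient and Hessian to that boundary, inverts the gradient, and computes the normal to $\cA^0$. (The last computation is also used in \cite{PZ}.) This gives Theorem \ref{nonnest}, the surface $\cA^0$, part 3, and the homogeneity in part 4. Analyticity on $\cA^-$ and part 5 require further arguments.

\noindent\textbf{2.} Both of those proofs map exponential tilts to velocities. The sets $\cA^+$ and $\cA^0$ arise as images, and one has to show that they fit together with the cone $\cA^-$. We go in the other direction. To \emph{every} $v\neq\zero$ we assign the tilt that solves one maximization problem over a compact set. The solution is unique, hence continuous in $v$. This gives the openness of $\cA$ and the differentiability in part 5 before the three pieces are even defined. The pieces are then the three cases of the Lagrange conditions. The proof uses no Legendre transform, no Cram\'er theorem, no boundary values of Hessians and no normal vectors, and it treats the two theorems together.

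\noindent\textbf{3.} Several ingredients are borrowed. Choosing a tilt on the surface where a Laplace transform equals one is classical; see Ney and Spitzer \cite{NS}. So is the duality between the support function of the set bounded by this surface and rate functions of the type used in \cite{PZ}; see \cite[Theorem 13.5]{Rock} and \cite{BM}. Related convex analysis for polymers and renewal models appears in \cite{IV,Zamparo}. Our lower bound is Cram\'er's change of measure. The decomposition in our upper bound is the one in \cite[Lemma 12]{Y1}, and the use of convexity in \eqref{cone} is from \cite[proof of Theorem 4]{Y2}.

\medskip
Section \ref{regen} defines a function $J$ by the maximization problem and shows that it has all the properties claimed for $H$. Sections \ref{lower} and \ref{upper} prove the two bounds that identify $J$ with $H$. The Appendix is not needed for the proof. It shows that one can also do without the convexity of $H$ and the equality $H(\zero)=0$.

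\section{Regeneration Times and the Function $J$}\label{regen}

From now on the hypotheses of Theorem \ref{nonnest} or of Theorem \ref{nest} hold. Let $D=\{X_n\cdot\ell\geq0\text{ for all }n\}$ and $\bP=\P(\,\cdot\mid D)$, with expectation $\bE$. We quote two standard results, which are also the starting point of \cite{PZ} and \cite{Y1}.

\begin{thm}[Sznitman and Zerner \cite{SZ}]\label{SZ}
If $X_n\cdot\ell\to\infty$ almost surely, then $\P(D)>0$, all $\tau_k$ are almost surely finite, and the path segments
\[
(X_{\tau_k+n}-X_{\tau_k})_{0\leq n\leq\tau_{k+1}-\tau_k},\qquad k\geq0,
\]
are i.i.d.\ under $\bP$. Under $\P$ they are independent, and those with $k\geq1$ have the same law as under $\bP$.
\end{thm}

\begin{thm}[Sznitman {\cite[Theorem 2.1]{S1}, \cite[Theorem 3.4]{S2}}]\label{moments}
If $P$ is non-nestling in direction $\ell$, then $X_n\cdot\ell\to\infty$ almost surely and $\E e^{C_2\tau_1}<\infty$ for some $C_2>0$. If $d\geq2$ and Assumption \ref{asmT} holds, then $\E\tau_1^p<\infty$ for all $p<\infty$.
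\end{thm}

Put $W_k=(X_{\tau_k},\tau_k)\in\R^{d+1}$. The law of large numbers for $W_k$ gives $X_n/n\to\vp$, where
\begin{equation}\label{velocity}
(\vp,1)=\bE W_1/\bE\tau_1,\qquad \vp\cdot\ell>0 .
\end{equation}
We write points of $\R^{d+1}$ as $\xi=(\eta,\lambda)$ with $\eta\in\R^d$ and $\lambda\in\R$. The tilts that we allow form a closed ball or half-ball:
\[
\cU=\begin{cases}
\{\|\xi\|\leq r\},\ \text{with } r=C_2/4, &\text{if $P$ is non-nestling},\\
\{\|\xi\|\leq r,\ \lambda\leq0\},\ \text{with } r=C_1/2, &\text{if $P$ is nestling}.
\end{cases}
\]
Its interior is denoted by $\cU^\circ$. For $\xi\in\cU$ and $v\in\R^d$, define
\begin{equation}\label{Jdef}
F(\xi)=\bE e^{\xi\cdot W_1},\qquad
\cC=\{\xi\in\cU:F(\xi)\leq1\},\qquad
J(v)=\max_{\xi\in\cC}\ \xi\cdot(v,1).
\end{equation}

To see that this makes sense, let
\[
R_k=\max_{\xi\in\cU}\ \max_{\tau_k\leq n\leq\tau_{k+1}}e^{\xi\cdot((X_n,n)-W_k)},\qquad k\geq 0 .
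\]
We have $R_0\leq e^{2r\tau_1}$ in the non-nestling case and $R_0\leq\exp\{r\max_{n\leq\tau_1}\|X_n\|\}$ in the nestling case. Hence $R_0$ and $\|W_1\|\leq2\tau_1$ are square integrable under $\P$, and so also under $\bP$. By dominated convergence, $F$ is continuously differentiable on $\cU$ up to the boundary, with
\[
\nabla F(\xi)=(\nabla_\eta F(\xi),\partial_\lambda F(\xi))=\bE\,W_1e^{\xi\cdot W_1}.
\]
Thus $\cC$ is compact and convex, and it contains the origin. The function $J$ is finite and convex.

\begin{lem}\label{Fconvex}
$F$ is strictly convex on $\cU$. The functions $F$ on $\cU^\circ$ and $F(\cdot,0)$ on $\{\|\eta\|<r\}$ are analytic and have positive definite Hessians.
\end{lem}

\begin{proof}
A Laplace transform is analytic in the interior of its domain, and here its second derivative in a direction $a$ is $\bE(a\cdot W_1)^2e^{\xi\cdot W_1}$. Since also the exponential function is strictly convex, it suffices to show that $a\cdot W_1=0$ $\bP$-a.s.\ forces $a=\zero$.

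For such an $a$ we have $a\cdot W_k=0$ for all $k$, $\bP$-a.s. Let $e\in\Ed$ maximize $e\cdot\ell$, and let $f\in\Ed$. With probability at least $\varepsilon^4\P(D)$, the first four steps are $e,f,e,e$ and $X_n\cdot\ell\geq X_4\cdot\ell$ for all $n\geq4$. Then $D$ occurs and $4$ is a regeneration time, so $a\cdot(3e+f,4)=0$. The choice $f=e$ gives $a\cdot(e,1)=0$. Hence $a\cdot(f,1)=0$ for all $f\in\Ed$, and $a=\zero$.
\end{proof}

\begin{lem}\label{maximizer}
For $v\neq\zero$ the maximum in \eqref{Jdef} is attained at a single point $\xi(v)=(\eta(v),\lambda(v))$, and $F(\xi(v))=1$ if $\|\xi(v)\|<r$. On $\R^d\setminus\{\zero\}$, the map $\xi(\cdot)$ is continuous and $J$ is continuously differentiable, with $\nabla J(v)=\eta(v)$.
\end{lem}

\begin{proof}
A point $\xi\in\cC$ with $\|\xi\|<r$ and $F(\xi)<1$ is not a maximizer, because it can be moved within $\cC$ in the direction $(v,0)$. By strict convexity of the ball and of $F$, the midpoint of two distinct maximizers would be such a point. This proves the first sentence.

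If $v_n\to v$, then every limit point of $\xi(v_n)$ in the compact set $\cC$ is a maximizer for $v$. So $\xi(v_n)\to\xi(v)$. Finally, the definition of $J$ gives
\[
\eta(v)\cdot(w-v)\leq J(w)-J(v)\leq\eta(w)\cdot(w-v),
\]
and letting $w\to v$ shows that $\nabla J(v)=\eta(v)$.
\end{proof}

By Lemma \ref{maximizer}, the following two sets are open:
\[
\cA=\{v\neq\zero:\|\xi(v)\|<r\},\qquad \cA^+=\{v\neq\zero:\xi(v)\in\cU^\circ\}\subset\cA .
\]
On $\cA$ the maximizer is characterized by its Lagrange conditions.

\begin{lem}\label{lagrange}
Let $v\neq\zero$, and let $\xi\in\cU$ with $\|\xi\|<r$. Then $\xi=\xi(v)$ if and only if there are $s>0$ and $t\in(0,1]$ such that
\begin{equation}\label{KT}
F(\xi)=1,\qquad s\nabla F(\xi)=(v,t),\qquad\text{and}\qquad t=1\ \text{ if }\ \xi\in\cU^\circ .
\end{equation}
The numbers $s=s(v)$ and $t=t(v)$ are unique and depend continuously on $v\in\cA$.
\end{lem}

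\begin{proof}
Assume \eqref{KT} and let $\xi'=(\eta',\lambda')\in\cC$. By convexity of $F$,
\[
0\geq s\big(F(\xi')-F(\xi)\big)\geq(\xi'-\xi)\cdot(v,t)\geq(\xi'-\xi)\cdot(v,1).
\]
The last step holds because $t<1$ is possible only if $P$ is nestling and $\lambda=0\geq\lambda'$. Hence $\xi=\xi(v)$.

Conversely, let $\xi=\xi(v)$, so that $F(\xi)=1$. The constraint $F\leq1$ holds strictly at $(\zero,-r/2)\in\cU^\circ$. By the Lagrange multiplier theorem for convex programs \cite[Theorem 28.2]{Rock}, there is therefore an $s\geq0$ such that $\xi$ maximizes $\xi'\cdot(v,1)-sF(\xi')$ over all $\xi'\in\cU$. Varying $\eta$ gives $s\nabla_\eta F(\xi)=v$, so $s>0$. Put $t=s\,\partial_\lambda F(\xi)>0$. Decreasing $\lambda$ gives $t\leq1$. If $\xi\in\cU^\circ$ we may also increase $\lambda$, and so $t=1$.

The last assertion follows from the formulas $s=\|v\|/\|\nabla_\eta F(\xi(v))\|$ and $t=s\,\partial_\lambda F(\xi(v))$.
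\end{proof}

\noindent\textbf{Remark:} The multipliers describe a cheapest way to be near $nv$ at time $n$. The walk runs through $sn$ regeneration segments tilted by $\xi(v)$, which takes time $tn$. It spends the remaining time $(1-t)n$ in a trap.

\subsection{Properties of $J$ - The Strictly Convex Region}

\begin{lem}\label{plus}
On $\cA^+$, $J$ is analytic and has a positive definite Hessian. If $P$ is non-nestling, then $\vp\in\cA^+$.
\end{lem}

\begin{proof}
On $\cA^+$, the pair $(\xi(v),s(v))$ is a continuous solution of the analytic system
\begin{equation}\label{system}
s\nabla F(\xi)=(v,1),\qquad F(\xi)=1 .
\end{equation}
The derivative of the left sides with respect to $(\xi,s)$ is the linear map
\[
(a,b)\mapsto\big(s\,D^2F\,a+b\,\nabla F,\ \nabla F\cdot a\big).
\]
If $(a,b)$ is in its kernel, then the inner product of the first component with $a$ gives $a\cdot D^2F\,a=0$. So $a=\zero$ by Lemma \ref{Fconvex}, and then $b=0$ because $\nabla F\neq\zero$. The analytic implicit function theorem now shows that $\xi(v)$ and $s(v)$ are analytic. Hence so is $J(v)=\xi(v)\cdot(v,1)$.

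The Hessian $D^2J(v)$ is positive semidefinite because $J$ is convex. Suppose that $D^2J(v)u=\zero$. Then $\xi(v)=(\nabla J(v),\,J(v)-v\cdot\nabla J(v))$ has derivative zero in the direction $u$. By \eqref{system}, $v=\nabla_\eta F(\xi(v))/\partial_\lambda F(\xi(v))$. Differentiating this identity in the direction $u$ gives $u=\zero$.

By \eqref{velocity}, $\xi=\zero$, $s=1/\bE\tau_1$ and $t=1$ satisfy \eqref{KT} for $v=\vp$. So $\xi(\vp)=\zero$, which lies in $\cU^\circ$ if $P$ is non-nestling.
\end{proof}

\subsection{Properties of $J$ - The Homogeneous Region}

Let $P$ be nestling, so that $\cA^+=\{v\in\cA:\lambda(v)<0\}$. Define
\[
\cA^0=\{v\in\cA:\lambda(v)=0,\ t(v)=1\},\qquad \cA^-=\{v\in\cA:t(v)<1\}.
\]
By \eqref{KT}, $\lambda(v)=0$ on $\cA^-$. Hence $\cA^+$, $\cA^0$ and $\cA^-$ partition $\cA$. The set $\cA^-$ is open because $t$ is continuous.

\begin{lem}\label{minus}
These sets satisfy parts 1 and 2 of Theorem \ref{nest}, and $\cA^0$ is an analytic hypersurface. On $\cA^-$, $J$ is analytic and $1$-homogeneous.
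\end{lem}

\begin{proof}
Let $v\in\cA$ with $\lambda(v)=0$. The conditions \eqref{KT} are preserved when $v$, $s$ and $t$ are all multiplied by $c>0$, as long as $ct\leq1$. Therefore, for $0<c\leq1/t(v)$,
\begin{equation}\label{scaling}
cv\in\cA,\qquad \xi(cv)=\xi(v),\qquad t(cv)=c\,t(v),\qquad J(cv)=cJ(v).
\end{equation}
This gives the homogeneity of $J$ on $\cA^-$. It also shows that $cv\in\cA^-$ for $v\in\cA^0$ and $0<c<1$, and that $v/t(v)\in\cA^0$ for $v\in\cA^-$. So $\cA^-=\{cv:0<c<1,\ v\in\cA^0\}$. We saw above that $\xi(\vp)=\zero$ and $t(\vp)=1$. Thus $\vp\in\cA^0$, and part 1 follows.

Next let $v\in\cA^0$. Since $\cA$ is open, $cv\in\cA$ for all $c>1$ close to $1$. If $\lambda(cv)$ were zero, then \eqref{scaling} applied to $cv$ would give $t(v)=t(cv)/c<1$. Hence $cv\in\cA^+$, which proves that $\cA^0\subset\partial\cA^+$.

On $\cA^-$, the pair $(\eta(v),s(v))$ is a continuous solution of
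\[
s\nabla_\eta F(\eta,0)=v,\qquad F(\eta,0)=1 .
\]
This is the system \eqref{system} with $F(\cdot,0)$ in place of $F$ and $v$ in place of $(v,1)$. By Lemma \ref{Fconvex}, the argument following \eqref{system} applies unchanged. So $\eta(v)$, $s(v)$ and $J(v)=\eta(v)\cdot v$ are analytic on $\cA^-$.

Finally, $\partial_\lambda F(\eta,0)=\bE\,\tau_1e^{\eta\cdot X_{\tau_1}}$ is a Laplace transform that is finite, hence analytic, for $\|\eta\|<r$. So $t(v)=s(v)\,\partial_\lambda F(\eta(v),0)$ is analytic on $\cA^-$. Its gradient never vanishes there, since \eqref{scaling} gives $v\cdot\nabla t(v)=t(v)>0$. Again by \eqref{scaling},
\[
\cA^0=\{2v: v\in\cA^-,\ t(v)=1/2\}.
\]
Hence $\cA^0$ is an analytic submanifold of dimension $d-1$ without boundary. In particular, $\vp$ is in its relative interior.
\end{proof}

\section{LDP Lower Bound}\label{lower}

The lower bound comes from tilting by $\xi(v)$.

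\begin{prop}[Lower Bound]\label{LB}
If $v\in\cA$ and $t(v)=1$, then
\[
\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\log\P(\|X_n-nv\|\leq\delta n)\geq-J(v).
\]
\end{prop}

\begin{proof}
Let $\xi$, $s$ and $t$ be as in \eqref{KT}. Since $F(\xi)=1$, there is a law $Q$ under which $(W_k)$ is a random walk with step distribution $e^{\xi\cdot w}\,\bP(W_1=w)$. Its mean step is $\nabla F(\xi)=(v,t)/s$. Put $k=\lfloor sn\rfloor$ and
\[
B_n=\{\|W_k-n(v,t)\|\leq\delta n\}.
\]
By the law of large numbers, $Q(B_n)\to1$. Also $\xi\cdot(v,t)=J(v)$, because $\lambda(1-t)=0$. Hence, for large $n$,
\begin{equation}\label{tilt}
\bP(B_n)=E_Q\big[e^{-\xi\cdot W_k};B_n\big]\geq\tfrac12\,e^{-n(J(v)+r\delta)} .
\end{equation}
Now we use that $t=1$. On $B_n$ we have $\|X_n-nv\|\leq\|X_{\tau_k}-nv\|+|\tau_k-n|\leq2\delta n$. So $\P(\|X_n-nv\|\leq2\delta n)\geq\P(D)\,\bP(B_n)$, and the claim follows.
\end{proof}

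\section{LDP Upper Bound}\label{upper}

A single estimate covers all velocities, in both the nestling and non-nestling cases.

\begin{prop}[Upper Bound]\label{UB}
For every $v\in\R^d$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\P(\|X_n-nv\|\leq\delta n)\leq-J(v).
\]
\end{prop}

\begin{proof}
Choose $\xi\in\cC$ with $\xi\cdot(v,1)=J(v)$. There is a $k\leq n$ with $\tau_k\leq n<\tau_{k+1}$, so $e^{\xi\cdot(X_n,n)}\leq\sum_{k=0}^ne^{\xi\cdot W_k}R_k$. Theorem \ref{SZ} and the inequality $F(\xi)\leq1$ give
\[
\E e^{\xi\cdot(X_n,n)}\leq\E R_0+\sum_{k=1}^n\big(\E e^{\xi\cdot W_1}\big)F(\xi)^{k-1}\,\bE R_0\leq C(n+1),
\]
where $C=\E R_0\cdot\bE R_0<\infty$. By Chebyshev's inequality,
\[
\P(\|X_n-nv\|\leq\delta n)\leq C(n+1)\,e^{-n(J(v)-r\delta)}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{nonnest} and \ref{nest}}]
By the LDP and the lower semicontinuity of $H$, the left sides in Propositions \ref{LB} and \ref{UB} both equal $-H(v)$. Hence $H\geq J$ everywhere, and $H=J$ at each $v\in\cA$ with $t(v)=1$. In particular $H=J$ on $\cA^+$, and Theorem \ref{nonnest} follows from Lemma \ref{plus}.

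If $P$ is nestling, then $H=J$ on $\cA^0$ as well. For $v\in\cA^0$ and $0<c<1$, Theorem \ref{LDP} and \eqref{scaling} give
\begin{equation}\label{cone}
H(cv)\leq cH(v)+(1-c)H(\zero)=cJ(v)=J(cv).
\end{equation}
So $H=J$ on all of the open set $\cA$. Parts 1, 2 and 4 of Theorem \ref{nest} now follow from Lemma \ref{minus}, part 3 from Lemma \ref{plus}, and part 5 from Lemma \ref{maximizer}.
\end{proof}

\section{Concluding Remarks}

\begin{enumerate}
\item The hypothesis $d\geq2$ was used only to obtain $\E\tau_1^2<\infty$. If one uses all the moments in Theorem \ref{moments} and H\"older's inequality, then any radius $r<C_1$ works in the nestling case.

\item The argument of \cite{PZ} has the additional feature that it proves a local LDP without Theorem \ref{LDP}. The Appendix recovers this feature by extending Proposition \ref{LB} to $\cA^-$. With that extension, \eqref{cone} is unnecessary and Theorem \ref{LDP} serves only to define $H$.

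\item Peterson and Zeitouni ask whether their regeneration formula for $H$ holds on the whole half-space $\{v\cdot\ell>0\}$. Our argument does not answer this question. It stops identifying $H$ once $\xi(v)$ reaches the sphere of radius $r$.
\end{enumerate}

\appendix

\section{A Direct Lower Bound on $\cA^-$}

We use the usual kind of trap, a ball in which no drift points appreciably outward (compare \cite[Theorem 2.7]{S1}). A ball of fixed radius is enough, and the case $\zero\in\partial\mathcal K$ needs no separate treatment.

\begin{lem}\label{trap}
Let $P$ be nestling and $\delta>0$. There are $L,p>0$ such that, for all $m$,
\[
\P(\|X_j\|<L\text{ for all }j\leq m)\geq p\,e^{-\delta m}.
\]
\end{lem}

\begin{proof}
Choose $L\geq2$ so large that $\alpha:=\varepsilon(2L/\sqrt d-1)\geq3/\delta$. Let $G$ be the event that $x\cdot\sum_e\omega(x,e)e\leq1$ at every site $x$ with $\|x\|<L$. At each site this inequality has positive probability, since otherwise $\mathcal K\subset\{z:x\cdot z\geq1\}$. So $p:=P(G)>0$.

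Put $\varphi(x)=\max\{L^2-\|x\|^2,0\}$ and $\Pi\varphi(x)=\sum_e\omega(x,e)\varphi(x+e)$. Let $\omega\in G$ and $\|x\|<L$. Expanding the square gives $\Pi\varphi(x)\geq\varphi(x)-3$. Moreover, some $f\in\Ed$ has $x\cdot f\leq-\|x\|/\sqrt d$, and then
\[
\varphi(x+f)\geq L(L-\|x\|)+2\|x\|/\sqrt d-1\geq2L/\sqrt d-1 .
\]
Thus $\Pi\varphi(x)\geq\alpha$, and $\varphi(x)\leq(1+3/\alpha)\Pi\varphi(x)\leq e^{\delta}\,\Pi\varphi(x)$. Since $\varphi$ vanishes outside the ball, iteration gives
\[
E_\omega\big[\varphi(X_m);\ \|X_j\|<L\text{ for all }j\leq m\big]\geq e^{-\delta m}\varphi(\zero).
\]
To finish, use $\varphi\leq\varphi(\zero)$ and integrate over $G$.
\end{proof}

\begin{prop}
If $P$ is nestling, the bound in Proposition \ref{LB} holds for all $v\in\cA$.
\end{prop}

\begin{proof}
Define $B_n$ as before, and note that \eqref{tilt} did not use $t=1$. Take $L$ and $p$ from Lemma \ref{trap}, and choose $e\in\Ed$ and an integer $N\geq1$ with $Ne\cdot\ell\geq2L$. Put $m=\lfloor(1-t)n\rfloor$. Consider the event that the walk stays in $\{\|x\|<L\}$ up to time $m$, then makes $N$ steps equal to $e$, arriving at some site $y$, and then follows the translate by $y$ of a path in $D\cap B_n$.

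Fix the first $m+N$ steps. Their quenched probability depends only on the environment in $\{x\cdot\ell<y\cdot\ell\}$, while that of the continuation depends only on the environment in $\{x\cdot\ell\geq y\cdot\ell\}$. By independence, the event has probability at least $p\,e^{-\delta n}\varepsilon^N\P(D)\,\bP(B_n)$. On it, $\|X_n-nv\|\leq2\delta n+L+2N+1$, which is at most $3\delta n$ for large $n$. The claim now follows from \eqref{tilt}.
\end{proof}

\end{document}
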